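\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}

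\title{Quantum ergodic expanders with localized eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{large graphs, quantum ergodicity, expanders, $p$-norm of eigenfunctions, support of eigenfunctions.}

\begin{document}

\begin{abstract}
We construct expander Cayley graphs which are quantum ergodic although their eigenfunctions are localized. The graphs agree up to a logarithmic radius with a fixed infinite Cayley graph. In an interval where this limit has purely absolutely continuous spectrum, quantum ergodicity and quantum mixing hold in every eigenbasis. Yet the same interval has an eigenbasis whose members live on $N^D$ of the $N$ vertices, for any prescribed $D\in(0,1)$. An arbitrarily small potential makes the spectrum in the interval simple and all its eigenfunctions localized. The limit graph is not a tree.
\end{abstract}

\maketitle

\section{Introduction}

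The eigenfunctions of a large finite graph can be called delocalized for two different reasons. One may fix an observable $a$ and ask that $\sum_x a(x)|\psi(x)|^2$ be close to the mean of $a$, for most $\psi$ in an orthonormal eigenbasis. This is \emph{quantum ergodicity}. One may also look at the entries of $\psi$, and ask for a large support and small $\ell^p$ norms. A unit vector spread evenly over $N$ vertices has $\|\psi\|_p=N^{-(\frac12-\frac1p)}$. If instead $\|\psi\|_p\approx N^{-D(\frac12-\frac1p)}$ with $0<D<1$, then $\psi$ is said to have \emph{fractal dimension} $D$, or to be extended but non-ergodic. This paper is about the distance between the two notions.

A simple example fixes ideas. Let $X$ be a cubic Ramanujan graph of large girth, and let $G$ be a disjoint union of copies of $X$, with $N$ vertices in total and $|X|=N^D$. Then $G$ has an eigenbasis in which each vector lives on a single copy. The local geometry does not detect this. However, $G$ has no spectral gap, and it is not quantum ergodic, as one sees by testing against the indicator of half of the copies. Expansion is the hypothesis which removes this example, and it is natural to hope that it removes the phenomenon as well.

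Quantum ergodicity was proved for locally tree-like regular expanders in \cite{ALM}. It was extended to tree-like expanders with absolutely continuous (AC) limiting spectrum in \cite{AS}, and to classes of Schreier graphs with many short cycles in \cite{BLS}. Much less is known about supports and norms on deterministic graphs. After the work \cite{BL} on regular graphs, Le Masson and Sabri \cite{LS} showed that on lifts of a fixed graph of minimal degree $\ge3$ which are tree-like up to a logarithmic radius, bulk eigenfunctions satisfy $|\supp\psi|\gtrsim N^{\alpha}$ for some $\alpha>0$, and $\|\psi\|_p\lesssim(\log N)^{-1/2}$ for $p>4$. They asked how far such estimates can be pushed. For random regular graphs and random lifts one has complete delocalization, $\|\psi\|_\infty\le(\log N)^CN^{-1/2}$, away from singular energies \cite{BHY,HY,HX}. In the other direction, graphs of large girth, and even expanders of large girth, can carry eigenfunctions concentrated on $N^\alpha$ vertices \cite{GS,AGS}. These form a vanishing proportion of the spectrum, so quantum ergodicity does not see them.

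This leaves the question of the \emph{typical} eigenfunction. On an expander whose limit has AC spectrum, and which is known to be quantum ergodic, must most eigenfunctions occupy most of the graph? The question is close to the debate on a non-ergodic extended phase in the physics literature \cite{DAKS,TMS}, recalled in \cite[\S 1.2]{LS}. We show that for general limit graphs the answer is no, even for Cayley graphs, and that every fractal dimension occurs.

\subsection{Main results}
We write $\cA_G$ for the adjacency matrix of a graph $G$, and $\langle a\rangle$ for the mean of a function $a$ on its vertices. All norms are taken with respect to the counting measure.

\begin{thm}\label{thm:main}
Let $D\in(0,1)$. There are a group $\Gamma$ with a finite symmetric generating set $S$, a compact interval $I$, constants $c,C>0$, and a sequence of finite quotients $\Gamma_n$ of $\Gamma$ with $N=|\Gamma_n|\to\infty$, such that the graphs $\cX=\Cay(\Gamma,S)$ and $G=\Cay(\Gamma_n,S)$ have the following properties.
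\begin{enumerate}[\rm (1)]
\item \emph{(Expansion)} The graph $G$ is simple and $d$-regular, $d=|S|$. All eigenvalues of $\cA_G$ on $\one^\perp$ have modulus at most $0.99\,d$.
\item \emph{(Local convergence)} The quotient map $\cX\to G$ is an isomorphism on every ball of radius $c\log N$.
\item \emph{(AC spectrum)} The spectrum of $\cA_{\cX}$ in $I$ is purely absolutely continuous. Its spectral measure there is a positive multiple of an affine image of the Kesten--McKay law of the cubic tree. At least $cN$ eigenvalues of $\cA_G$ lie in $I$.
\item \emph{(Quantum mixing and ergodicity)} Let $(\psi_j)$ be any orthonormal eigenbasis of $\cA_G$, with eigenvalues $\lambda_j$. For all intervals $J,J'\subset I$ of length at least $1/\log N$ and all $a:\Gamma_n\to\C$ with $\langle a\rangle=0$,
\begin{equation}\label{e:mixing}
\sum_{\lambda_i\in J,\ \lambda_j\in J'}|\langle\psi_i,a\psi_j\rangle|^2\le C\,|J|\,|J'|\,\|a\|_2^2\,.
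\end{equation}
Consequently, for every $a:\Gamma_n\to\C$,
\begin{equation}\label{e:qe}
\frac1N\sum_{\lambda_j\in I}\big|\langle\psi_j,a\psi_j\rangle-\langle a\rangle\big|^2\le\frac{C\,\|a\|_\infty^2}{\log N}\,.
\end{equation}
\item \emph{(Support and $p$-norms)} There is an orthonormal eigenbasis in which every $\psi$ with eigenvalue in $I$ satisfies
\[
\frac{cN^D}{\log N}\le|\supp\psi|\le CN^D
\]
and, for all $2\le p\le\infty$,
\[
c\,N^{-D(\frac12-\frac1p)}\le\|\psi\|_p\le C\sqrt{\log N}\,N^{-D(\frac12-\frac1p)}\,.
\]
\item \emph{(Dynamical localization)} For every vertex $\gamma$ there is a set of at most $CN^{2D}$ vertices which contains the support of $e^{\ii t\cA_G}\one_I(\cA_G)\delta_\gamma$ for all $t\in\R$.
\end{enumerate}
\end{thm}

Items (1)--(3) are hypotheses of the kind under which quantum ergodicity is usually proved. Item (4) is the conclusion of such theorems, with the logarithmic rate. In particular \eqref{e:mixing} gives quantum mixing in the sense of \cite{BLS} for multiplication operators. Items (5) and (6) say that all this is compatible with localization on an arbitrarily small power of $N$, for a whole interval of the spectrum.

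The eigenvalues in $I$ are highly degenerate, so (5) depends on the choice of basis, while (6) does not. The degeneracy can be removed without affecting either quantum ergodicity or localization.

\begin{thm}\label{thm:pot}
Let $G$ and $I$ be as in Theorem~\ref{thm:main}. There are potentials $W:\Gamma_n\to\R$, with $\|W\|_\infty$ arbitrarily small, such that $H_G=\cA_G+W$ has the following properties, with $c,C$ depending only on $D$.
\begin{enumerate}[\rm (1)]
\item It has at least $cN$ eigenvalues in $I$, and all of them are simple.
\item Its eigenfunctions satisfy \eqref{e:mixing} and \eqref{e:qe}.
\item Every eigenfunction with eigenvalue in $I$ is supported on at most $CN^{2D}$ vertices.
\end{enumerate}
\end{thm}

\subsection{Graphs of large girth}
The graph $\cX$ contains $4$-cycles, so our examples are not lifts of the kind studied in \cite{LS}. We do \emph{not} decide whether most eigenfunctions are delocalized on expanders converging to a \emph{tree}, nor whether the bound $(\log N)^{-1/2}$ can be improved for most eigenfunctions there. The short cycles are inherent to our method. We use unitary matrices as hopping terms, and two rows of a unitary matrix which overlap in one column must overlap in a second one.

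What the theorems show is that a positive answer for trees cannot be deduced from expansion, convergence up to a logarithmic radius, AC spectrum, transitivity and quantum mixing alone. It would have to use the absence of cycles in a further way.

\subsection{Further remarks}
\begin{itemize}
\item The construction disguises the disjoint union described above. We conjugate $\cA_X\otimes\mathrm{Id}$ by a block diagonal unitary $\bigoplus_{x\in X}U_x$, where $U_x$ acts on the index of the copy. The product $U_xU_{x'}$ must have boundedly many entries per row when $x\sim x'$, so that the result is a graph of bounded degree. For a typical pair $(x,x')$ it must be well spread, which gives expansion and quantum ergodicity. Finally each $U_x$ must have few entries per row compared to its size, so that the eigenfunctions stay localized. We obtain such a family from a tensor of small rank whose translates by the generators of $X$ differ from it by a bounded rank.
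\item The result of this conjugation is a Cayley graph with signs $\pm1$ on its edges. For this signed graph, the proofs give (3)--(6) on the \emph{entire} spectrum. The interval $I$ appears only when we remove the signs, in \S\ref{sec:graphs}.
\item The degree $d$ depends on $D$, but the normalized spectral gap does not. Each eigenvalue in $I$ has multiplicity at least $cN^{1-D}$, by Proposition~\ref{prp:link}.
\item McKenzie \cite{McK} showed that quantum ergodicity can \emph{fail} on expanders when the girth condition is relaxed. The point here is that it holds.
\item Several ingredients are borrowed. Conjugation by a sparse orthogonal matrix is the idea of Godsil--McKay switching \cite{GM}, and exact localization by interference is familiar from Aharonov--Bohm cages \cite{VMD}. Expanders built from semidirect products go back to \cite{ALW}. Our tensor is a Bezoutian, and its near invariance is a form of low displacement rank \cite{KKM}. The trace argument of \S\ref{sec:qe} follows \cite{BLL,BLS}. The only deep inputs are Morgenstern's Ramanujan graphs \cite{Mor} and, for the precise exponents in (5), a theorem of Sah, Sawhney and Zhao \cite{SSZ}.
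\end{itemize}

\section{Linking the eigenfunctions to a Ramanujan graph}\label{sec:link}

Throughout, $\F=\F_2$. We fix an integer $k$ of the form $2^j-1$ with $\frac3{2k+5}<D$. All the binomial coefficients $\binom ki$ are then odd. We define $\theta\in(0,1)$ by
\begin{equation}\label{e:theta}
D=\frac{3+2(k+1)\theta}{2k+5}\,.
\end{equation}
The parameter $n$ is a large even integer, $K$ is the field with $2^n$ elements, and
\[
r=\lfloor\theta n\rfloor,\qquad\rho=\min(r,n-r)\,.
\]
Thus $\rho\asymp n$. All constants may depend on $D$.

\subsection{The base graph}
Consider the three nonzero nilpotent matrices over $\F$,
\[
E_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad E_3=\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
and let $\Gamma_0\subset\SL_2(\F[z])$ be generated by the involutions $s_i=1+zE_i$. The kernel of $E_i$ equals its image, and these three lines are distinct. Hence $E_{i_1}\cdots E_{i_L}\ne0$ whenever consecutive indices differ. A reduced word of length $L$ in the $s_i$ therefore has degree exactly $L$ in $z$. In particular, the Cayley graph of $\Gamma_0$ is the cubic tree $\T$.

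We use the case $q=2$ of \cite[Theorem 5.13]{Mor}, which reads as follows. \emph{If $n$ is even and $K=\F(\tau)$, the Cayley graph of $\PGL_2(K)\cong\SL_2(K)$ with respect to the three matrices $\left(\begin{smallmatrix}1&\alpha\\\alpha^{-1}\tau&1\end{smallmatrix}\right)$, $\alpha\in\F_4^\times$, is a connected, non-bipartite Ramanujan graph.}

\begin{lem}\label{lem:base}
There is $z_n\in K$ with $K=\F(z_n)$ such that the substitution $z=z_n$ maps $\Gamma_0$ onto $X:=\SL_2(K)$. The Cayley graph of $X$ with respect to $s_1,s_2,s_3$ has girth at least $n$, and $\|\cA_X|_{\one^\perp}\|\le2\sqrt2$.
\end{lem}
\begin{proof}
Write $\tau=b^2$ and $\sigma_\alpha=\left(\begin{smallmatrix}0&\alpha\\\alpha^{-1}&0\end{smallmatrix}\right)$. Conjugation by $\operatorname{diag}(b,1)$ turns Morgenstern's generators into $1+b\sigma_\alpha$. Dividing by $1+b$ gives the matrices $1+z_n(1+\sigma_\alpha)$ of determinant one, where $z_n=b/(1+b)$. Clearly $\F(z_n)=K$.

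The $\F$-plane $\{(\beta,\beta^2):\beta\in\F_4\}$ spans $K^2$, and the $\sigma_\alpha$ act on it by the three distinct involutions $\beta\mapsto\alpha\beta^2$. In a basis of this plane they become the matrices $1+E_i$, so the generators become $1+z_nE_i$. Finally, no nonzero polynomial over $\F$ of degree less than $n$ vanishes at $z_n$. So no reduced word of length $1\le L<n$ maps to the identity.
\end{proof}

\subsection{Hadamard convolutions}
Tensor products of $\F$-vector spaces are taken over $\F$. A linear map acts on tensors, and on pairs of vectors, by acting on both factors.

Let $V$ be an $\F$-vector space and $Y=V\times V$. Let $T\in V\otimes V$ have rank $m$, and write $T=\sum_{i=1}^ma_i\otimes b_i$. The two spaces $\operatorname{span}(a_i)$ and $\operatorname{span}(b_i)$ have dimension $m$ and depend only on $T$. We call them the \emph{spans} of $T$, and denote their product by $Y(T)\subset Y$. Define $e_T:Y\to\R$ to be zero outside $Y(T)$, and
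\begin{equation}\label{e:kernel}
e_T\Big(\sum_i\alpha_ia_i,\sum_i\beta_ib_i\Big)=2^{-m}(-1)^{\sum_i\alpha_i\beta_i}\qquad(\alpha_i,\beta_i\in\F).
\end{equation}
Let $U_T$ be the operator of convolution by $e_T$ on $\ell^2(Y)$. For $\xi,\eta\in V^*$, let $\chi_{\xi,\eta}(a,b)=(-1)^{\xi(a)+\eta(b)}$.

\begin{lem}\label{lem:hadamard}
The function $e_T$ depends only on $T$. The operators $U_T$ are self-adjoint and unitary, and $U_TU_{T'}=U_{T+T'}$. If $g$ is a linear map which is injective on both spans of $T$, then $gT$ has rank $m$, $Y(gT)=gY(T)$, and $e_{gT}(gy)=e_T(y)$ for $y\in Y(T)$.
\end{lem}
\begin{proof}
For $\xi_0,\eta_0\in\F$ we have $\frac12\sum_{\alpha,\beta\in\F}(-1)^{\alpha\beta+\alpha\xi_0+\beta\eta_0}=(-1)^{\xi_0\eta_0}$. Multiplying these identities, we get
\[
\sum_{y\in Y}e_T(y)\chi_{\xi,\eta}(y)=(-1)^{(\xi\otimes\eta)(T)}\,.
\]
A finitely supported function is determined by its Fourier transform. So $e_T$ depends only on $T$, and $U_TU_{T'}=U_{T+T'}$. In particular $U_T^2=U_0=\mathrm{Id}$. The kernel $e_T(y+y')$ of $U_T$ is real and symmetric. The last claim is read off \eqref{e:kernel}.
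\end{proof}

\subsection{An almost invariant tensor}
For a commutative $\F$-algebra $\mathcal R$, let $P(\mathcal R)$ be the space of homogeneous polynomials of degree $k$ in $(u,v)$ with coefficients in $\mathcal R$. The group $\SL_2(\mathcal R)$ acts on it by $(gp)(u,v)=p((u,v)g)$.

Let $M=P(\F[z])$. We view elements of $M\otimes M$ as polynomials in $z_1,u_1,v_1,z_2,u_2,v_2$, and put
\[
\omega=(u_1v_2+v_1u_2)^k=\sum_{i=0}^ku_1^iv_1^{k-i}\,u_2^{k-i}v_2^i\,.
\]
An element $g\in\SL_2(\F[z])$ acts by $g(z_1)$ on the first set of variables and by $g(z_2)$ on the second. Since $u_1v_2+v_1u_2$ is a determinant, $g\omega+\omega$ vanishes at $z_1=z_2$. Hence
\[
c_g=\frac{g\omega+\omega}{z_1+z_2}
\]
belongs to $M\otimes M$. Now let $t$ be a further variable, on which the group acts trivially, and set
\[
V_\infty=M\oplus tM,\qquad T_g=(t_1+t_2)\,c_g\in V_\infty\otimes V_\infty\,.
\]
These objects do not depend on $n$. Their finite counterparts are the space $V=P(K)$, the $\Gamma_0$-equivariant map $\pi:V_\infty\to V$ given by $z\mapsto z_n$ and $t\mapsto z_n^r$, and the tensor
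\[
B=\pi\Big(\frac{z_1^r+z_2^r}{z_1+z_2}\,\omega\Big)\in V\otimes V\,.
\]
Let $K_r\subset K$ be the $\F$-span of $1,z_n,\dots,z_n^{r-1}$, and let $V_r\subset V$ consist of the polynomials with coefficients in $K_r$.

\begin{lem}\phantomsection\label{lem:tensor}
\begin{enumerate}[\rm (i)]
\item We have $T_{gh}=T_g+gT_h$ and $\pi T_g=gB+B$.
\item The tensors $T_{s_1},T_{s_2},T_{s_3}$ have the same rank $\kappa\ge1$, which depends only on $k$. Their spans consist of elements of degree less than $k$ in $z$.
\item The tensor $B$ is symmetric, it has rank $m:=(k+1)r$, and both of its spans equal $V_r$.
\item The map $\pi$ is injective on the elements of degree less than $\rho$ in $z$.
\end{enumerate}
\end{lem}
\begin{proof}
The action commutes with multiplication by polynomials in $z_1,z_2,t_1,t_2$. So the first identity in (i) follows from $gh\omega+\omega=(g\omega+\omega)+g(h\omega+\omega)$. For the second, note that $gB+B=\pi\big((z_1^r+z_2^r)c_g\big)$.

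For (ii), we compute
\[
s_1\omega=\big(u_1v_2+v_1u_2+(z_1+z_2)u_1u_2\big)^k\,.
\]
Thus $c_{s_1}$ is nonzero and has degree less than $k$ in $z_1$ and in $z_2$. If $h\in\SL_2(\F)$, then $T_h=0$, so $T_{hs_1h^{-1}}=hT_{s_1}$ by (i). Since $\SL_2(\F)$ permutes the $s_i$ transitively by conjugation, (ii) follows.

For (iii), we expand
\[
B=\sum_{l=0}^{r-1}\sum_{i=0}^k\big(z_n^lu^iv^{k-i}\big)\otimes\big(z_n^{r-1-l}u^{k-i}v^i\big)\,.
\]
This sum is symmetric and pairs two bases of $V_r$.

Finally, if $p,p'\in M$ have degree less than $\rho$ in $z$, then $p+z^rp'$ has degree less than $n$ and determines both $p$ and $p'$. This gives (iv).
\end{proof}

The point is that $B$ has rank of order $n$, while $s_iB+B$ has bounded rank.

\subsection{The graphs}\label{sec:graphs}
Let $Y_\infty=V_\infty\times V_\infty$ and $Y=V\times V$, and form the groups
\[
\cG_\infty=Y_\infty\rtimes\Gamma_0,\qquad\cG=Y\rtimes X,\qquad(y,x)(y',x')=(y+xy',xx')\,.
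\]
The map $\pi$ and the substitution $z=z_n$ give a homomorphism $\cG_\infty\to\cG$. Define a subset of $\cG_\infty$ and a sign on it by
\[
\Sigma=\{(y,s_i):1\le i\le3,\ y\in Y(T_{s_i})\},\qquad\varepsilon(y,s_i)=2^\kappa e_{T_{s_i}}(y)\in\{\pm1\}\,.
\]
Then $|\Sigma|=3\cdot4^\kappa$. We have $(y,s_i)^{-1}=(s_iy,s_i)$, and $s_iT_{s_i}=T_{s_i}$ because $T_{s_i^2}=0$. By Lemma~\ref{lem:hadamard}, $\Sigma$ is symmetric and $\varepsilon(\sigma^{-1})=\varepsilon(\sigma)$.

We assume $\rho\ge k$. By Lemmas~\ref{lem:hadamard} and \ref{lem:tensor}, $\Sigma$ then injects into $\cG$, and its image and signs are given by the same formulas with $\pi T_{s_i}$ in place of $T_{s_i}$. On $\ell^2(\cG)$ we define the signed and unsigned adjacency operators
\[
(H\psi)(\gamma)=\sum_{\sigma\in\Sigma}\varepsilon(\sigma)\psi(\gamma\sigma),\qquad(H^+\psi)(\gamma)=\sum_{\sigma\in\Sigma}\psi(\gamma\sigma)\,.
\]
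Let $H_\infty$ be the signed operator on $\ell^2(\cG_\infty)$. We identify $\ell^2(\cG)$ with $\ell^2(X)\otimes\ell^2(Y)$, and similarly for $\cG_\infty$.

\begin{prp}\label{prp:link}
Let $\cU=\bigoplus_{x\in X}U_{xB}$ and $\cU_\infty=\bigoplus_{g\in\Gamma_0}U_{T_g}$. These are self-adjoint unitaries, and
\[
H=2^\kappa\,\cU(\cA_X\otimes\mathrm{Id})\,\cU,\qquad H_\infty=2^\kappa\,\cU_\infty(\cA_{\T}\otimes\mathrm{Id})\,\cU_\infty\,.
\]
In particular, for any function $f$,
\begin{equation}\label{e:kerf}
f(2^{-\kappa}H)\big((y,x),(y',x')\big)=f(\cA_X)(x,x')\,e_{xB+x'B}(y+y')\,.
\end{equation}
\end{prp}
\begin{proof}
Write $\psi_x=\psi(\cdot,x)$. By Lemma~\ref{lem:hadamard},
\[
(H\psi)_x(y)=2^\kappa\sum_{i=1}^3\sum_{y'\in Y}e_{\pi T_{s_i}}(y')\,\psi_{xs_i}(y+xy')=2^\kappa\sum_{i=1}^3\big(U_{x\pi T_{s_i}}\psi_{xs_i}\big)(y)\,.
\]
Now $x\pi T_{s_i}=xB+xs_iB$ by Lemma~\ref{lem:tensor}(i), so $U_{x\pi T_{s_i}}=U_{xB}U_{xs_iB}$. This proves the formula for $H$, and \eqref{e:kerf} follows. For $H_\infty$, use $gT_{s_i}=T_g+T_{gs_i}$ instead.
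\end{proof}

It remains to remove the signs. Let $R=6\cdot4^\kappa$ and $Z=\{\pm1\}\times\Z/R\Z$, and set
\[
S=\{(\sigma,\varepsilon(\sigma),0):\sigma\in\Sigma\}\cup\{(1,-1,l):l\in\Z/R\Z\}\subset\cG_\infty\times Z\,.
\]
This is a symmetric set of $d=9\cdot4^\kappa$ elements, not containing the identity. We define
\[
\Gamma=\langle S\rangle,\qquad\Gamma_n=\cG\times Z,\qquad I=\big[-R-\tfrac72\,2^\kappa,\ -R+\tfrac72\,2^\kappa\big]\,.
\]
The set $S$ injects into $\Gamma_n$, so $G=\Cay(\Gamma_n,S)$ is simple and $d$-regular. We will see in \S\ref{sec:gap} that $G$ is connected, so that $\Gamma_n$ is indeed a quotient of $\Gamma$. Since $|X|=2^n(4^n-1)$ and $|Y|=4^{(k+1)n}$, equation \eqref{e:theta} gives
\begin{equation}\label{e:sizes}
N=2R\,|X|\,|Y|\asymp2^{(2k+5)n},\qquad2R\,|X|\,4^m\asymp N^D\,.
\end{equation}

We decompose $\ell^2(\Gamma_n)$ according to the characters of $Z$. On each component, $\cA_G$ acts as an operator on $\ell^2(\cG)$, namely
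\begin{equation}\label{e:sectors}
\begin{cases}
H^++R&\text{for the trivial character,}\\
H-R&\text{for the character }(\epsilon,l)\mapsto\epsilon,\\
H^+\text{ or }H&\text{for characters which are nontrivial on }\Z/R\Z.
\end{cases}
\end{equation}
As $\|H\|\le3\cdot2^\kappa$, the spectrum of $H-R$ lies in the interior of $I$. All the other operators in \eqref{e:sectors} are bounded below by $-3\cdot4^\kappa$, which is larger than $\max I$. So the spectral subspace of $I$ is exactly the range of the isometry
\begin{equation}\label{e:iota}
\iota:\ell^2(\cG)\to\ell^2(\Gamma_n),\qquad(\iota\psi)(\gamma,\epsilon,l)=\frac{\epsilon\,\psi(\gamma)}{\sqrt{2R}}\,,\qquad\text{and}\quad\cA_G\,\iota=\iota\,(H-R)\,.
\end{equation}

\begin{proof}[Proof of items \emph{(2)} and \emph{(3)} of Theorem~\ref{thm:main}]
Consider a product of at most $L$ elements of $S$, with $\cG_\infty$-component $(y,g)$. Then $g$ is a word of length at most $L$. Each $s_i$ raises degrees in $z$ by at most $k$, so by Lemma~\ref{lem:tensor}(ii), $y$ has degree less than $kL$. Suppose that $kL\le\rho$ and that the product is trivial in $\Gamma_n$. Then $g=1$ by Lemma~\ref{lem:base}, and $y=0$ by Lemma~\ref{lem:tensor}(iv), so the product is trivial in $\Gamma$. Hence $\cX\to G$ is an isomorphism on balls of radius $\ell$ whenever $k(2\ell+1)\le\rho$. This proves (2), since $\rho\asymp\log N$.

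By \eqref{e:iota}, exactly $N/2R$ eigenvalues of $\cA_G$ lie in $I$. The graph $\cX$ is a connected component of $\Cay(\cG_\infty\times Z,S)$, to which the decomposition \eqref{e:sectors} also applies. Let $\mu$ be the Kesten--McKay law, that is, the spectral measure of $\cA_\T$ at a vertex:
\[
\dd\mu(\lambda)=\frac{3\sqrt{8-\lambda^2}}{2\pi(9-\lambda^2)}\,\one_{|\lambda|\le2\sqrt2}\,\dd\lambda\,.
\]
By Proposition~\ref{prp:link}, the spectral measure of $\cA_{\cX}$ at the identity, restricted to $I$, is the image of $\mu/2R$ under $\lambda\mapsto2^\kappa\lambda-R$. By transitivity the same holds at every vertex, which proves (3).
\end{proof}

\section{The proof for expansion and quantum ergodicity}

Both properties come from one estimate, which says that the tensors $xB$, $x\in X$, are well spread in every direction.

\subsection{An equidistribution estimate}
For a symmetric tensor $T\in V\otimes V$ and $\xi\in V^*$, we write $T\xi=(\mathrm{Id}\otimes\xi)(T)$. This vector lies in the span of $T$, and it is zero if and only if $\xi$ vanishes on that span. Put
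\[
\delta=3k\,2^{-\rho}\,.
\]

\begin{lem}\label{lem:spread}
For every nonzero $\xi\in V^*$ and every $w\in V$, there are at most $\delta|X|$ elements $x\in X$ with $(xB)\xi=w$.
\end{lem}
\begin{proof}
Let $p\in P(K)$ be nonzero, let $E\subset K$ be nonempty, and let $\mathbf a$ be uniform in $K^2\setminus\{0\}$. The polynomial $p$ vanishes on at most $k$ of the $2^n+1$ lines of $K^2$. On any other line, it takes each value at most $k$ times. Therefore
\begin{equation}\label{e:form}
\mathbb P\big(p(\mathbf a)\in E\big)\le\frac k{2^n+1}+\frac{k|E|}{2^n-1}\le\frac{3k|E|}{2^n}\,.
\end{equation}
Now let $x$ be uniform in $X$. The span of $xB$ is $xV_r$, by Lemma~\ref{lem:tensor}(iii).

Suppose $w\ne0$. If $(xB)\xi=w$, then $x^{-1}w\in V_r$. In particular its coefficient of $u^k$, which is $w\big((1,0)x^{-1}\big)$, lies in $K_r$. The first row of $x^{-1}$ is uniform in $K^2\setminus\{0\}$, so by \eqref{e:form} this has probability at most $3k2^{r-n}$.

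Suppose $w=0$. Write $\xi=\Tr\circ\Lambda$, where $\Tr:K\to\F$ is the trace and $\Lambda:V\to K$ is $K$-linear and nonzero. If $(xB)\xi=0$, then $\xi$ vanishes on $K_r\cdot x(u^k)$. So $\Lambda(x(u^k))$ lies in the orthogonal complement of $K_r$ for the trace form, which has $2^{n-r}$ elements. Since all the $\binom ki$ are odd,
\[
\Lambda(x(u^k))=\Lambda\big((x_{11}u+x_{21}v)^k\big)=\sum_{i=0}^k\Lambda(u^iv^{k-i})\,x_{11}^ix_{21}^{k-i}\,.
\]
This is a nonzero element of $P(K)$ evaluated at the first column of $x$. By \eqref{e:form} the probability is at most $3k2^{-r}$.
\end{proof}

Let $Q_j$ be the polynomials such that $Q_j(\cA_X)$ counts the non-backtracking paths of length $j$:
\[
Q_0=1,\qquad Q_1=\lambda,\qquad Q_2=\lambda^2-3,\qquad Q_{j+1}=\lambda Q_j-2Q_{j-1}\quad(j\ge2).
\]
They are orthogonal for $\mu$. Both $\int Q_j^2\,\dd\mu$ and $Q_j(3)$ equal the size of a sphere of radius $j$ in $\T$, which lies between $2^j$ and $2^{j+1}$. For $j\ge1$,
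\[
Q_j(2\sqrt2\cos\vartheta)=2^{j/2}\,\frac{\sin(j+1)\vartheta-\frac12\sin(j-1)\vartheta}{\sin\vartheta}\,.
\]
Hence $q_j:=\sup_{|\lambda|\le2\sqrt2}|Q_j(\lambda)|\le2(j+1)2^{j/2}$ for all $j\ge0$, and $q_1=2\sqrt2$.

We define operators $\cM_j$ on $\ell^2(\cG)$ by their kernels
\begin{equation}\label{e:Mj}
\cM_j\big((y,x),(y',x')\big)=Q_j(\cA_X)(x,x')\;e_{xB+x'B}(y+y')^2\,.
\end{equation}

\begin{prp}\label{prp:Mj}
The operator $\cM_j$ preserves $\one^\perp$, and $\|\cM_j|_{\one^\perp}\|\le q_j+Q_j(3)\,\delta$.
\end{prp}
\begin{proof}
By \eqref{e:kernel}, convolution by $e_T^2$ is the average over the subgroup $Y(T)$. If $T$ is symmetric, this average fixes $\chi_{\xi,\eta}$ when $T\xi=T\eta=0$, and annihilates it otherwise. So $\cM_j$ preserves each subspace $\ell^2(X)\otimes\chi_{\xi,\eta}$. On this subspace it acts as
\[
\bigoplus_{\mathcal C}\one_{\mathcal C}\,Q_j(\cA_X)\,\one_{\mathcal C}\,,
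\]
where $\mathcal C$ runs over the level sets of the map $x\mapsto\big((xB)\xi,(xB)\eta\big)$.

If $\xi=\eta=0$, there is one level set. The operator is then $Q_j(\cA_X)$, whose norm on functions of mean zero is at most $q_j$ by Lemma~\ref{lem:base}.

Otherwise $|\mathcal C|\le\delta|X|$ for every $\mathcal C$, by Lemma~\ref{lem:spread}. Let $\Pi$ be the projection onto constants in $\ell^2(X)$. Then
\[
Q_j(\cA_X)=Q_j(\cA_X)(1-\Pi)+Q_j(3)\Pi\,.
\]
The first term has norm at most $q_j$, and $\|\one_{\mathcal C}\Pi\one_{\mathcal C}\|=|\mathcal C|/|X|\le\delta$.
\end{proof}

\subsection{The spectral gap}\label{sec:gap}
For adjacent $x,x'$, the tensor $xB+x'B$ has rank $\kappa$. Comparing \eqref{e:kerf} and \eqref{e:Mj}, we see that $H^+=4^\kappa\cM_1$. So Proposition~\ref{prp:Mj} gives
\[
\|H^+|_{\one^\perp}\|\le4^\kappa(2\sqrt2+3\delta)\,.
\]
We go through the three cases of \eqref{e:sectors}. Apart from the eigenvalue $d$ of the constant function, the eigenvalues have modulus at most
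\[
4^\kappa(6+2\sqrt2+3\delta),\qquad6\cdot4^\kappa+3\cdot2^\kappa,\qquad3\cdot4^\kappa,
\]
respectively. Since $d=9\cdot4^\kappa$ and $\delta\to0$, all three are at most $0.99\,d$ for large $n$. This proves item (1) of Theorem~\ref{thm:main}. In particular $G$ is connected.

\subsection{Quantum mixing}\label{sec:qe}
Let $\widetilde H=2^{-\kappa}H$ and $L=\frac n2-1$, so that $L\asymp\log N$.

\begin{prp}\label{prp:trace}
Let $f,h$ be real polynomials of degree at most $L$, and let $a:\cG\to\C$ have mean zero. Then
\[
\big|\tr\big(f(\widetilde H)\,a\,h(\widetilde H)\,\overline a\big)\big|\le C\,\|f\|_{L^1(\mu)}\,\|h\|_{L^1(\mu)}\,\|a\|_2^2\,.
\]
\end{prp}
\begin{proof}
Expand $f=\sum_{j\le L}f_jQ_j$ and $h=\sum_{j\le L}h_jQ_j$. By orthogonality,
\[
|f_j|\le2^{-j}q_j\|f\|_{L^1(\mu)}\le2(j+1)2^{-j/2}\|f\|_{L^1(\mu)}\,,
\]
and similarly for $h_j$. The girth of $X$ exceeds $2L$. Hence the matrices $Q_j(\cA_X)$, $j\le L$, have entries in $\{0,1\}$ and disjoint supports. By \eqref{e:kerf} and \eqref{e:Mj}, the entrywise product of the symmetric matrices $f(\widetilde H)$ and $h(\widetilde H)$ is therefore $\sum_jf_jh_j\cM_j$. It follows that
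\[
\tr\big(f(\widetilde H)\,a\,h(\widetilde H)\,\overline a\big)=\sum_{j=0}^Lf_jh_j\,\langle a,\cM_ja\rangle\,.
\]
By Proposition~\ref{prp:Mj}, the claim holds with the constant
\[
\sum_{j=0}^L4(j+1)^22^{-j}\Big(2(j+1)2^{j/2}+2^{j+1}\delta\Big)\le\sum_{j=0}^\infty8(j+1)^32^{-j/2}+8(L+1)^3\delta\,.
\]
This is bounded, because $\delta$ is exponentially small in $n$.
\end{proof}

\begin{proof}[Proof of item \emph{(4)} of Theorem~\ref{thm:main}]
Let $F(\vartheta)=\big(\frac{\sin(L\vartheta/2)}{L\sin(\vartheta/2)}\big)^2$. This is an even trigonometric polynomial of degree $L-1$. It satisfies $0\le F\le1$ and $\int_{-\pi}^\pi F=2\pi/L$, and $F\ge\frac12$ on $[-\frac1L,\frac1L]$. For $E=4\cos\vartheta_E\in[-\frac72,\frac72]$, with $\vartheta_E\in[0,\pi]$, define a polynomial $f_E$ of degree less than $L$ by
\[
f_E(4\cos\vartheta)=2F(\vartheta-\vartheta_E)+2F(\vartheta+\vartheta_E)\,.
\]
Then $0\le f_E\le4$ on $[-4,4]$. The map $\lambda\mapsto\arccos(\lambda/4)$ is $1$-Lipschitz on $[-\frac72,\frac72]$, so $f_E(\lambda)\ge1$ for all $\lambda$ in this interval with $|\lambda-E|\le1/L$. As $\mu$ has a bounded density, $\|f_E\|_{L^1(\mu)}\le C/L$. Proposition~\ref{prp:trace} thus gives, for $a:\cG\to\C$ of mean zero,
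\begin{equation}\label{e:traceE}
\tr\big(f_E(\widetilde H)\,a\,f_{E'}(\widetilde H)\,\overline a\big)\le CL^{-2}\|a\|_2^2\,.
\end{equation}
Let $(\varphi_j)$ be any orthonormal eigenbasis of $\widetilde H$, with eigenvalues $\nu_j$. The left side of \eqref{e:traceE} equals $\sum_{i,j}f_E(\nu_i)f_{E'}(\nu_j)|\langle\varphi_i,a\varphi_j\rangle|^2$. All terms are nonnegative, so
\begin{equation}\label{e:window}
\sum_{|\nu_i-E|\le1/L}\ \sum_{|\nu_j-E'|\le1/L}|\langle\varphi_i,a\varphi_j\rangle|^2\le CL^{-2}\|a\|_2^2\,.
\end{equation}

Now let $(\psi_j)$ be an orthonormal eigenbasis of $\cA_G$. By \eqref{e:iota}, its members with eigenvalue in $I$ are of the form $\iota\varphi_j$ for such a basis $(\varphi_j)$, and $\lambda_j=2^\kappa\nu_j-R$. If $a:\Gamma_n\to\C$ has mean zero, then $\iota^*a\iota$ is multiplication by the average of $a$ over $Z$. This function on $\cG$ has mean zero and $\ell^2$ norm at most $\|a\|_2$. An interval $J\subset I$ of length at least $1/\log N$ is covered by at most $C|J|L$ of the windows in \eqref{e:window}. Summing over pairs of windows gives \eqref{e:mixing}.

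For \eqref{e:qe}, cover $I$ by $O(\log N)$ subintervals $J$ of length $1/\log N$. Apply \eqref{e:mixing} to $a-\langle a\rangle$ with $J'=J$, keep only the diagonal terms, and use $\|a-\langle a\rangle\|_2^2\le N\|a\|_\infty^2$.
\end{proof}

\section{The proof for $p$-norms and support}

We use \cite[Theorem 1.3]{SSZ}: \emph{there is an absolute constant $C$ such that every finite Cayley graph $X$ has an orthonormal eigenbasis with $\|\phi\|_\infty\le C\sqrt{\log|X|/|X|}$ for each of its members $\phi$.} Fix such a basis for our graph $X$. For $p\ge2$, its members satisfy
\begin{equation}\label{e:basenorms}
|\supp\phi|\ge\frac{c\,|X|}{\log|X|}\,,\qquad|X|^{\frac1p-\frac12}\le\|\phi\|_p\le C\sqrt{\log|X|}\,|X|^{\frac1p-\frac12}\,.
\end{equation}

\begin{proof}[Proof of item \emph{(5)} of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:link} and \eqref{e:iota}, the functions
\[
\psi_{\phi,y}=\iota\,\cU(\phi\otimes\delta_y),\qquad y\in Y,
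\]
form an orthonormal eigenbasis of the spectral subspace of $I$. Every tensor $xB$ has rank $m$. So by \eqref{e:kernel},
\[
|\psi_{\phi,y}((y',x),\epsilon,l)|=\begin{cases}(2R\,4^m)^{-1/2}\,|\phi(x)|&\text{if }y'\in y+Y(xB),\\0&\text{otherwise.}\end{cases}
\]
Since $|Y(xB)|=4^m$, we obtain
\[
|\supp\psi_{\phi,y}|=2R\,4^m\,|\supp\phi|,\qquad\|\psi_{\phi,y}\|_p=(2R\,4^m)^{\frac1p-\frac12}\,\|\phi\|_p\,.
\]
The claim follows from \eqref{e:basenorms} and \eqref{e:sizes}.
\end{proof}

\begin{proof}[Proof of item \emph{(6)} of Theorem~\ref{thm:main}]
By \eqref{e:iota}, we have $e^{\ii t\cA_G}\one_I(\cA_G)=\iota\,e^{\ii t(H-R)}\iota^*$. Let $\gamma=((y,x),\epsilon,l)$. By \eqref{e:kerf}, this operator sends $\delta_\gamma$ to a function supported in
\[
\{(y',x'):x'\in X,\ y'\in y+Y(xB+x'B)\}\times Z\,.
\]
This set does not depend on $t$. Each $xB+x'B$ has rank at most $2m$, so by \eqref{e:sizes} the set has at most $2R\,|X|\,16^m\le CN^{2D}$ elements.
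\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Case of Schr\"odinger operators}

In this section we prove Theorem~\ref{thm:pot}. Let $o$ be the identity of $X$. We start with a standard fact.

\begin{lem}\label{lem:cyclic}
There are arbitrarily small potentials $W_1:X\to\R$ such that $\delta_o$ is a cyclic vector for $h=2^\kappa\cA_X+W_1$.
\end{lem}
\begin{proof}
The determinant of the vectors $h^j\delta_o$, $0\le j<|X|$, is a polynomial in $W_1$. So it suffices to find one $W_1$, of any size, for which $\delta_o$ is cyclic.

Choose an injective $W_0:X\to\R$ such that $W_0(x)>W_0(x')$ whenever $\dist(o,x)>\dist(o,x')$. For small $\tau>0$, the operator $W_0+\tau\cA_X$ has simple eigenvalues $\lambda_x=W_0(x)+O(\tau)$, with eigenvectors $\phi_x=\delta_x+O(\tau)$ normalized by $\phi_x(x)=1$. For $x'\ne x$,
\[
\phi_x(x')=\frac\tau{\lambda_x-W_0(x')}\sum_{x''\sim x'}\phi_x(x'')\,.
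\]
Let $\ell=\dist(o,x)$. Iterating this identity, we get
\[
\phi_x(o)=\tau^\ell\sum_{(x_0,\dots,x_\ell)}\ \prod_{i=1}^\ell\frac1{W_0(x)-W_0(x_i)}+O(\tau^{\ell+1})\,,
\]
where the sum runs over the geodesics from $x_0=x$ to $x_\ell=o$. All factors are positive, so $\phi_x(o)\ne0$ for every $x$ if $\tau$ is small. Thus $\delta_o$ is cyclic for $W_0+\tau\cA_X$, and we take $W_1=2^\kappa W_0/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Take $W_1$ and $h$ as in the lemma, and let $W_2:Y\to\R$ be injective and arbitrarily small. Define
\[
W(y,x)=W_1(x)+\one_{x=o}\,W_2(y)
\]
on $\cG$, and extend it to $\Gamma_n$ so that it does not depend on the coordinate in $Z$. The decomposition \eqref{e:sectors} persists, with $W$ added to each operator. For small $W$, the spectral subspace of $H_G$ for the interval $I$ is still the range of $\iota$, and $H_G\,\iota=\iota\,(H+W-R)$. In particular there are still $N/2R$ eigenvalues in $I$.

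Let $\cU'=\bigoplus_{x\in X}U_{xB+B}=\cU\,(\mathrm{Id}\otimes U_B)$. Proposition~\ref{prp:link} also holds with $\cU'$ in place of $\cU$. Moreover $\cU'$ commutes with $W$, because its block at $x=o$ is the identity and $W$ is constant on every other fibre. Hence
\[
\cU'(H+W)\,\cU'=\bigoplus_{y\in Y}h_y\,,\qquad h_y=h+W_2(y)\,\langle\delta_o,\cdot\rangle\,\delta_o\,.
\]
The vector $\delta_o$ is cyclic for each $h_y$. So $h_y$ has simple spectrum, and its eigenvectors do not vanish at $o$. If $h_y$ and $h_{y'}$ have a common eigenvalue, with real eigenvectors $\phi$ and $\phi'$, then
\[
0=\langle\phi',(h_y-h_{y'})\phi\rangle=\big(W_2(y)-W_2(y')\big)\,\phi(o)\,\phi'(o)\,,
\]
which forces $y=y'$. This proves (1).

It follows that every eigenfunction with eigenvalue in $I$ has the form $\iota\,\cU'(\phi\otimes\delta_y)$. Since $xB+B$ has rank at most $2m$, its support has at most $2R\,|X|\,16^m\le CN^{2D}$ elements. This proves (3).

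For (2), let $\widetilde H'=2^{-\kappa}(H+W)$. For fixed $n$, the polynomials $f_E$ of \S\ref{sec:qe} form a bounded set in a finite-dimensional space. So if $W$ is small enough, the spectrum of $\widetilde H'$ lies in $[-\frac72,\frac72]$, and $\|f_E(\widetilde H')-f_E(\widetilde H)\|\le L^{-2}$ for all $E$. For any matrices $A,A'$ we have $|\tr(AaA'\overline a)|\le\|A\|\,\|A'\|\,\|a\|_2^2$. Replacing $\widetilde H$ by $\widetilde H'$ therefore changes the left side of \eqref{e:traceE} by at most $8L^{-2}\|a\|_2^2$. So \eqref{e:traceE} holds for $\widetilde H'$, and \eqref{e:mixing} and \eqref{e:qe} follow from it exactly as before.
\end{proof}

\end{document}
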